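# Existence and frequencies of self-organized quasi periodic states in weakly heterogeneous networks of integrate-and-fire oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In self-organized quasi periodicity a network generates a periodic field of frequency $\Omega$, while its units fire at a different rate $\omega_1$ and slip against the field at a rate $\omega_2$. The observed relation $\Omega=\omega_1\pm\omega_2$ does not say whether such a state exists, which units slip, or how fast. We answer these questions for leaky integrate-and-fire neurons with depressing synapses on massive random networks, in the heterogeneous mean field description. We prove that a self-consistent periodic state exists at every coupling strength when the relative width $\sigma$ of the in-degree distribution is small. As $\sigma\to0$, the fraction of locked neurons tends to a number $\ell\in(0,1)$ fixed by an equal area rule. The other neurons share the slip frequency $\omega_2\simeq A\Omega/[(1-\ell)\ln(1/\sigma)]$, with $A$ explicit. Neither constant depends on the shape of the degree distribution. The proof also establishes the splitting of the population predicted by Tsodyks, Mitkov and Sompolinsky for static synapses.

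## I. Introduction

A population of oscillators can sustain a rhythm that many of its members do not follow. This behavior, called partial synchronization or self-organized quasi periodicity, occurs in pulse-coupled neurons and in phase oscillators [1–3]. It also occurs in networks of leaky integrate-and-fire (LIF) neurons with Tsodyks–Uziel–Markram (TUM) synapses [4], where the in-degree decides whether a neuron locks to the global field [5,6].

Burioni, di Santo, di Volo and Vezzani [7] found numerically that the frequency $\Omega$ of the field, the firing frequency $\omega_1$ of a neuron and the frequency $\omega_2$ of the slow modulation of its inter-spike intervals obey $\Omega=\omega_1\pm\omega_2$. They explained this by a counting argument. The relation takes the periodic field as given and leaves the values of the frequencies open.

The closest theory is that of Tsodyks, Mitkov and Sompolinsky [8], for static synapses and dispersed input currents. They found that weak disorder splits the population into a locked and an unlocked part, and that the latter stays finite as the disorder vanishes. The logarithmic dependence on the disorder also goes back to that work, and we claim no priority for the leading order description of their model. Their analysis is a formal self-consistent one, supported by simulations. Later studies treated phase locking under weak heterogeneity [9,10], and periodic mean fields have been constructed rigorously for stochastic neurons [11]. We know of no proof that the noiseless partially locked state exists, or that it has the predicted limit.

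In this paper we prove both statements for the TUM model on massive networks, without assuming weak coupling. We obtain the locked fraction, the three frequencies and the shape of the collective burst. The main tool is a balance between the contraction and the expansion that an unlocked neuron undergoes during one slip.

Section II introduces the model and its periodic states. Section III states the main results and derives the weak disorder limit. Section IV gives our conclusions, and Appendix A contains the existence proof.

## II. The LIF model with dynamical synapses and its periodic states

On a massive uncorrelated network, the input to a neuron is described by its in-degree times the average synaptic field $F$ [5,6]. We take this heterogeneous mean field description as our model. Neurons are divided into classes by the rank $p\in(0,1)$ of their in-degree $k_p$, and obey

$$\dot v=a-v+\kappa_pF(t),\qquad \kappa_p=g\,\frac{k_p}{\langle k\rangle}=g[1+\sigma\xi_\sigma(p)],\tag{1}$$

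$$\dot f=-\frac f\tau+uxS,\qquad \dot z=\frac f\tau-\frac z{\tau_r},\qquad x=1-f-z .\tag{2}$$

When $v=1$ the neuron fires and is reset to $v=0$. Here $S$ is its spike train, each spike releases the amount $ux(t^-)$, and $F$ is the population average of $f$. The parameters satisfy $a>1$, $g,\tau,\tau_r>0$ and $0<u\le1$.

We assume that $0<\kappa_p\le\kappa_{\max}$, and that $\xi_\sigma$ converges pointwise to a function $\xi$ as $\sigma\to0$. Both $\xi_\sigma$ and $\xi$ are continuous and strictly increasing. This includes the Gaussian distribution of Ref. [7], restricted to $0<k\le N$.

Let $R$ be the measure that gives the average amount released over time. If $R$ is $T$-periodic, we define $F$ and the filtered field $W$ as the periodic solutions of

$$\dot F=-F/\tau+R,\qquad \dot W=F-W.\tag{3}$$

We consider nonzero $R$ without atoms, so that $F$ is positive, continuous and of bounded variation over a period.

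The time $\Phi_p(t)$ of the spike that follows a spike at $t$ is given by the standard firing map [12,13]. With $U(t)=[a-1+\kappa_pW(t)]e^t$, integration of Eq. (1) gives

$$U(\Phi_pt)=U(t)+e^t.\tag{4}$$

Since $\dot U=(a-1+\kappa_pF)e^t>0$, the map $\Phi_p$ is a $C^1$ diffeomorphism, and $\Phi_p(t)$ decreases strictly with $p$. Put $C_p=\Phi_p-T$ and $b=1/(1-e^{-T})$. Then $U(C_pt)=e^{-T}[U(t)+e^t]$, so that

$$U(t)-U(C_pt)=\frac{e^t}{b}\,h_p(t),\qquad h_p=a-b+\kappa_pW,\tag{5}$$

$$\frac{dU(C_pt)}{dU(t)}=e^{\gamma_p(t)},\qquad \gamma_p=\ln\frac{a+\kappa_pF}{a-1+\kappa_pF}-T.\tag{6}$$

A class is *locked* if $h_p$ has a zero, that is, if $C_p$ has a fixed point. It is *fast* if $h_p>0$ and *slow* if $h_p<0$. In the notation of Ref. [7], the fast classes have $k>k_{c2}$ and the slow ones have $k<k_{c1}$. The multiplier of a fixed point is $e^{\gamma_p}$, and there $\gamma_p$ has the sign of $W-F=-\dot W$.

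We describe the spikes of class $p$ by a $T$-periodic measure $\nu_p$. We call it *admissible* if:

- it is invariant under $\Phi_p$, with $\nu_p((t,\Phi_pt])=1$;
- it gives no weight to cycles of $\Phi_p$ (mod $T$) with multiplier larger than one.

The second condition excludes neurons balanced on unstable orbits. For a locked class, $\nu_p$ is therefore carried by points where $h_p=0$ and $\gamma_p\le0$.

Let $\Delta_p(t)$ be the amount released at time $t$ by a neuron whose spike times are $\Phi_p^n(t)$, $n\in\mathbb Z$. A *periodic state* consists of $T$, $R$ and admissible measures $\nu_p$ such that

$$R=\int_0^1\Delta_p\,\nu_p\,dp.\tag{7}$$

It is an ensemble of exact trajectories of Eqs. (1) and (2) that generates the field by which it is driven.

Write $\nu_p((0,T])=1+J_p$ and $\Omega=2\pi/T$. In $n$ periods a neuron fires $(1+J_p)n+O(1)$ times, so its firing phase makes $|J_p|n+O(1)$ turns. The inter-spike interval depends only on this phase, and each turn is one slow oscillation. Hence

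$$\omega_1=(1+J_p)\Omega,\qquad \omega_2=|J_p|\,\Omega.\tag{8}$$

This is the relation of Ref. [7], and it holds exactly for any periodic field. When $J_p$ is irrational, Denjoy's theorem [14] makes the motion quasi periodic. The dynamical problem is to find $T$ and $J_p$.

Our reference state is the synchronous one, in which all neurons fire at the times $nT$. Its field $F^s$ jumps from $F_-$ to $F_+$ at $t=0$ and then decays exponentially. With $E=e^{-T/\tau}$ and $E_r=e^{-T/\tau_r}$, Eqs. (2) and (3) give $F_-=EF_+$ and

$$F_+=\frac{u}{1-(1-u)E+\dfrac{u\tau_r(E_r-E)}{(\tau_r-\tau)(1-E_r)}},\qquad W_0\equiv W^s(0)=\frac{\tau b\,(e^{-T}-E)}{1-\tau}F_+ ,\tag{9}$$

with the obvious limits at $\tau=1$ or $\tau=\tau_r$. Each spike releases $\Delta=\Delta(T)=F_+-F_-$.

By Eq. (5), this state solves the model with $\sigma=0$ at coupling $g_0(T)=(b-a)/W_0$. The function $g_0$ is analytic, diverges as $T\to0$ and vanishes at $T=\ln[a/(a-1)]$. For every $g>0$ there is therefore an isolated root $T_0$ at which $g_0-g$ changes from positive to negative.

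A neuron that fires after a fraction $m$ of the burst feels the field $F_-+m\Delta$. Its exponent (6) is

$$\gamma(m)=H(F_-+m\Delta)-T,\qquad H(F)=\ln\frac{a+g_0F}{a-1+g_0F}.\tag{10}$$

Since $H(W_0)=T$, the decreasing function $\gamma$ vanishes at $q=(W_0-F_-)/\Delta$. The opposite signs of $\gamma(0)$ and $\gamma(1)$ express the known one-sided stability of the synchronous cluster [8,15].

**Lemma 1.** *If $g_0(T)>0$, then $W^s$ attains its minimum only at the burst, $0<q<1$, and $\int_0^1\gamma\,dm<0$.*

*Proof.* Between bursts, $\frac{d}{dt}(e^t\dot W^s)=-e^tF^s/\tau<0$. By periodicity, $\dot W^s$ changes sign exactly once, from positive to negative. This gives the first two claims. It also shows that $W_0$ is smaller than the time average $\bar F=\tau\Delta/T$, which is the same for $W^s$ and $F^s$.

Next, $\int_0^1dm/(F_-+m\Delta)=1/\bar F$, and $H(F)=\int_{a-1}^a dy/(y+g_0F)$ is concave as a function of $1/F$. Jensen's inequality gives $\int_0^1H(F_-+m\Delta)\,dm\le H(\bar F)<H(W_0)=T$. ∎

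To compare a general $R$ with this state, let $M(t)=R((-T/2,t])/\Delta(T)$. Suppose that $M(-2\delta)\le\delta$ and $1-\delta\le M(2\delta)\le M(T/2)\le1+\delta$. The field $F$ is the convolution of $R$ with a periodic kernel that is Lipschitz apart from a unit jump at zero. Therefore

$$W=W^s+O(\delta),\qquad F=\begin{cases}F_-+M\Delta+O(\delta),&|t|\le3\delta,\\ F^s+O(\delta),&2\delta\le|t|\le T/2.\end{cases}\tag{11}$$

## III. Microscopic selection of the frequencies

We call a family of periodic states *nearly synchronous* if, as $\sigma\to0$, $T\to T_0$ and $dM$ tends weakly to a unit mass at $t=0$. Evaluate $\gamma$ and $q$ at $T_0$. By Lemma 1 there is a unique $m^*\in(q,1)$ that satisfies the equal area rule

$$A\equiv\int_0^q\gamma(m)\,dm=\int_{m^*}^1|\gamma(m)|\,dm.\tag{12}$$

We set $\ell=m^*-q$ and $L=\ln(1/\sigma)$.

**Theorem 1.** *For all the parameter values allowed in Section II, a periodic state exists for every sufficiently small $\sigma>0$. These states can be chosen to form a nearly synchronous family.*

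**Theorem 2.** *Every nearly synchronous family has the following properties as $\sigma\to0$.*

*(i) The fractions of locked, fast and slow neurons tend to $\ell$, $1-\ell$ and $0$. In particular, $k_{c2}=\langle k\rangle[1+\sigma\xi(\ell)+o(\sigma)]$.*

*(ii) For every fixed $p>\ell$,*

$$\Omega\to\frac{2\pi}{T_0},\qquad \omega_1(p)-\Omega=\omega_2(p)=\frac{A+o(1)}{1-\ell}\;\frac{\Omega}{\ln(1/\sigma)}.\tag{13}$$

*(iii) Let $t_*$ minimize $W$, and let $M(t_m)=m$. Then $|t_m-t_*|=\sigma^{y(m)+o(1)}$, where*

$$y(m)=\frac1A\int_0^m\gamma\quad(0<m<q),\qquad y(m)=\frac1A\int_m^1|\gamma|\quad(m^*<m<1).\tag{14}$$

Theorem 1 is proved in Appendix A. We prove Theorem 2 here, starting from the dynamics of a single class.

### A. Analysis of the single neuron dynamics

No periodic state is fully locked, whatever the value of $\sigma>0$. If it were, $W$ could not be constant, and $R$ would vanish on a maximal interval where $\dot W<0$. On that interval $e^t\dot W$ would decrease strictly, as in Lemma 1, so it could not return to zero. The spikes that end the decay of $W$ must thus come from unlocked neurons.

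The next lemma makes this quantitative. It holds for any periodic input, whether or not Eq. (7) is satisfied. Constants $K$ depend only on the fixed parameters and on upper bounds for $T$, $1/T$, $\kappa_p$ and the mass of $R$ per period. Integrals without limits run over one period.

**Lemma 2.** *(a) For every class, $\int|h_p|\,d\nu_p+\int|\Delta_p-\Delta(T)|\,d\nu_p\le K|J_p|$.*

*(b) For a fast class and $s<t\le s+T$,*

$$\Big|\int_{(s,t]}\gamma_p\,d\nu_p-J_p\ln\frac{h_p(s)}{h_p(t)}\Big|\le KJ_p.\tag{15}$$

*(c) For a fast class and a closed interval $I$ of length $|I|\le T$, one has $\max_Ih_p\ge J_p|I|/K$.*

*Proof.* We drop the index $p$ on $h$, $\gamma$, $J$, $\nu$ and the maps. Inter-spike intervals lie between $1/K$ and $K$, so $J$ is bounded. By Eq. (5), $t-Ct$ and $h(t)$ have the same sign and agree up to a bounded factor.

(a) The normalization of $\nu$ and Fubini's theorem give $\int(\Phi t-t)\,d\nu=T$. Hence $\int(t-Ct)\,d\nu=TJ$. Since $h$ has constant sign or vanishes on the support of $\nu$, this bounds the first term.

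The probability vector $(x,f,z)$ evolves by stochastic matrices. During one inter-spike interval, a fraction bounded away from zero of each component ends in $x$. Each step therefore contracts $\ell^1$ distances by a factor $\theta<1$, and it is Lipschitz in the length of the interval. So $\Delta_p$ is well defined, depends continuously on the spike train, and satisfies

$$|\Delta_p(t)-\Delta(T)|\le K\sum_{n\ge1}\theta^n|h(\Phi^{-n}t)|.$$

Integrating against the invariant measure $\nu$ bounds the second term.

(b) We use Denjoy's distortion argument [14]. Every interval $(Ct,t]$ has mass $J$, because $(t-T,Ct]$ has mass one. Put $d(t)=U(t)-U(Ct)$. By Eq. (6) and the mean value theorem, $d(Ct)=e^{\gamma(t')}d(t)$ for some $t'\in(Ct,t)$. Thus $\int_{(Ct,t]}\gamma\,d\nu$ differs from $J\ln[d(Ct)/d(t)]$ by at most $J$ times the variation of $\gamma$ on $[Ct,t]$.

Sum this over the successive intervals between $t$ and the last iterate $\bar t\ge s$. The logarithms telescope, and the variations add up to at most $K$. The remaining interval $(s,\bar t\,]$ has mass at most $J$. Moreover,

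$$d(s)=[U(s)-U(C\bar t)]+[U(C\bar t)-U(Cs)].$$

By Eq. (6), the second bracket agrees with $U(\bar t)-U(s)$ up to a bounded factor, so the same holds for $d(s)$ and $d(\bar t)$. Finally, replacing $d$ by $h$ changes the logarithm by at most $T$.

(c) Iterate $C$ from the right end of $I$. At most $K/J$ intervals $(Ct,t]$ with $t\in I$ are needed to cover $I$, and each has length at most $K\max_Ih$. ∎

Choose $t=s+T$ in Eq. (15), and then choose $s$ and $t$ at the extrema of $h_p$. For a fast class this gives

$$\Big|\int\gamma_p\,d\nu_p\Big|\le KJ_p,\qquad J_p\ln\frac{\max h_p}{\min h_p}\le K.\tag{16}$$

### B. Analysis of the weak disorder limit

We now prove Theorem 2. We pass to subsequences freely, since the limits obtained will not depend on them.

*Step 1: position in the burst.* By Eq. (11), for each fixed $p$ the function $h_p$ tends uniformly to $g(W^s-W_0)$. So the class is eventually not slow, and $J_p\to0$ by Eq. (16).

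Lemma 2(a) then shows that $\nu_p$ concentrates at $t=0$, and that $dM-\int\nu_p\,dp\to0$ in total variation. Equation (11) also gives $\int|\gamma_p-\gamma(M)|\,d\nu_p\to0$.

Let $\mu_p$ be the image of $\nu_p$, over one period, under $t\mapsto M(t)$. It records where in the burst class $p$ fires. Since $M$ is continuous,

$$\int_0^1\mu_p\,dp\ \longrightarrow\ dm\quad\text{on }[0,1].\tag{17}$$

*Step 2: both populations are present.* Let $1-p_\sigma$ be the fraction of fast neurons, with $p_\sigma\to p_0$. Locked neurons have $\gamma_p\le0$, so in the limit they put no mass on $[0,q)$. Hence $p_0\le1-q$. If $p_0=0$, every fixed class would eventually be fast. Equations (16) and (17) would then give $\int_0^1\gamma\,dm=0$, contrary to Lemma 1.

Thus $0<p_0<1$, and the class $p_\sigma$ has $\min h_{p_\sigma}=0$. It follows that

$$h_p=\kappa_p(W-W_{\min})+(\kappa_p-\kappa_{p_\sigma})W_{\min}.\tag{18}$$

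For fixed $p\ne p_0$, the last term is of exact order $\sigma$. Define

$$Y(t)=-\frac1L\ln\,[W(t)-W_{\min}+\sigma].$$

Its maximum is one, and $Y(T/2)\to0$. For $p<p_0$, Eq. (18) gives $Y\to1$ on the support of $\nu_p$. For $p>p_0$, it gives $\ln h_p=-LY+O(1)$. Then Eq. (15) yields, uniformly in $t$,

$$\int_{(-T/2,t]}\gamma(M)\,d\nu_p=J_pL\;Y(t)+o(1).\tag{19}$$

In particular, $J_pL$ is bounded.

*Step 3: the fast classes share one frequency.* The rate $J_p$ is nondecreasing in $p$. By Helly's theorem we may assume that $J_pL\to j(p)$ for all $p>p_0$.

If $j(p)=0$, Eq. (19) gives $\gamma\mu_p\to0$, so $\mu_p$ tends to a unit mass at $q$. By monotonicity this would hold on an interval of ranks, whereas the limit (17) has no atom. So $j>0$.

Fix $p_1>p_0$ and let $\mu_{p_1}\to\mu$. By Eq. (19), the signed measures $\gamma\mu_p/j(p)$ have the same limit for all $p>p_0$. Away from $q$, therefore, $\mu_p$ tends to $[j(p)/j(p_1)]\mu$, and the rest of its unit mass goes to $q$.

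Since the limit (17) has no atom, this rest vanishes for almost every $p$. So $j(p)$ is constant almost everywhere and, being monotone, equals a constant $j$ on $(p_0,1)$. Consequently $\mu_p\to\mu$ for all $p>p_0$, and

$$(1-p_0)\mu+\mu_{\rm lock}=dm,\tag{20}$$

where $\mu_{\rm lock}$ is the limit of $\int_0^{p_0}\mu_p\,dp$.

*Step 4: the equal area rule.* By Eq. (20), $\mu$ has no atoms. Equation (19) therefore becomes, uniformly in $t$,

$$jY(t)=\Gamma(M(t))+o(1),\qquad \Gamma(m)=\int_0^m\gamma\,d\mu .\tag{21}$$

Taking the maximum over $t$ gives $j=\Gamma(q)$. Taking $t=T/2$ gives $\Gamma(1)=0$.

Locked spikes have $Y\to1$ and lie at $m\ge q$ in the limit. So $\mu_{\rm lock}$ is carried by the set of $m\ge q$ for which $\Gamma(m)=\Gamma(q)$. Since $\gamma<0$ beyond $q$, this set is an interval $[q,m']$ on which $\mu$ has no mass.

By Eq. (20), $\mu_{\rm lock}=dm$ on $[q,m']$ and $(1-p_0)\mu=dm$ outside it. The condition $\Gamma(1)=0$ is now Eq. (12), so $m'=m^*$. It follows that $p_0=\ell$ and $j=A/(1-\ell)$. This proves (i) and (ii).

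*Step 5: shape of the burst.* Equation (21) reads $Y=y(M)+o(1)$, where $y$ is extended by continuity and equals one on $[q,m^*]$. Since $W$ is uniformly Lipschitz, $|t_m-t_*|\ge\sigma^{y(m)+o(1)}$.

Between $t_m$ and $t_*$ one has $Y\ge y(m)-o(1)$. For a fixed fast class this means $h_p\le\sigma^{y(m)-o(1)}$ there. Lemma 2(c) then gives $|t_m-t_*|\le KL\,\sigma^{y(m)-o(1)}$, which proves (iii). ∎

### C. Interpretation and robustness of the result

The burst has three parts. The first fraction $q$ fires while $W$ is falling, and these neurons are leaving the cluster. The next fraction $\ell$ is locked. The last fraction $1-m^*$ consists of neurons that have gained a cycle and are approaching the cluster from behind.

A fast neuron is drawn in from a distance of order one to a distance of order $\sigma$, crosses the locked group, and is driven out again. Equation (12) states that the contraction equals the expansion. Equation (13) states that each amounts to a factor $1/\sigma$. A neuron's own degree affects only the crossing, which takes a vanishing share of the time. This is why neither that degree nor the shape of the distribution appears in $\omega_2$.

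The products $g_0F_\pm$ depend only on $T$, $a$ and $\tau$. Synaptic depression therefore enters $A$ and $\ell$ only through the period $T_0$. For weak coupling, $\gamma$ is linear in $m$ to leading order, and Eq. (12) reduces to

$$\ell\simeq\sqrt{1-2q},\qquad A\simeq\frac{g\Delta\,q^2}{2a(a-1)}.$$

For the parameters quoted in Ref. [7] ($a=1.3$, $g=21$, $\tau=0.6$, $\tau_r=79.8$, $u=0.5$), evaluating Eqs. (9), (10) and (12) gives $T_0\simeq1.21$, $q\simeq0.25$ and $\ell\simeq0.68$. Equation (13) becomes $\omega_2/\Omega\simeq0.056/\ln(1/\sigma)$. The small parameter is $1/L$, so close agreement should not be expected at the value $\sigma=0.06$ used there.

The proofs use the synapses only through their exponential decay and Lemma 2(a). They use the disorder only through uniform bounds, the monotonicity of $\Phi_p$ in $p$ and the form of Eq. (18). These properties persist for static synapses ($\Delta$ constant), equal gains and bounded currents $a_p=a+\sigma\xi_\sigma(p)$ with $\inf a_p>1$. In that case $g_0\to1/(\tau\Delta)$ as $T\to0$, so a root $T_0$ exists when $g\tau\Delta<1$. Under this condition, both theorems hold for the model of Ref. [8], with the currents in place of the degrees.

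## IV. Conclusions

We have proved that the heterogeneous mean field TUM model has periodic states with locked and unlocked neurons at any coupling and arbitrarily weak disorder. For these states, the relation $\Omega=\omega_1\pm\omega_2$ is completed by the values of the frequencies. The minus sign applies to a fraction $1-\ell$ of the neurons, and the plus sign to a vanishing fraction. The constants follow from the synchronous orbit alone.

Some questions remain open. We have excluded unstable orbits of single neurons, but we have not proved stability against collective perturbations. Nor have we determined how many fast classes have irrational $J_p$, as opposed to following long cycles. Finite and sparse networks, and pulses with a finite rise time, are outside the scope of the theorems.

## Appendix A: Existence of the periodic states

We prove Theorem 1 by solving a modified self-consistency problem and then showing that the modifications are inactive.

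Fix a closed interval $\mathcal I$ around $T_0$ on which $g_0>0$ and $T_0$ is the only root of $g_0=g$. On $\mathcal I$, the quantities $q$, $1-q$, $\int_0^q\gamma$ and $-\int_0^1\gamma$ are bounded away from zero. Fix $\delta>0$ small compared with them. Constants in $O(\delta)$ do not depend on $\delta$ or $\sigma$. Functions with different periods are compared after rescaling time by $T$.

### 1. The modified problem

The unknowns are a period $T\in\mathcal I$, a rank $\bar p\in[\delta,1-\delta]$, and a continuous nondecreasing function $M$ with $M(-T/2)=0$. Introduce two barriers, each linear between the stated ranges:

- $B_+=\delta$ for $t\le-2\delta$, and $B_+=1+\delta$ for $t\ge-\delta$;
- $B_-=0$ for $t\le\delta$, and $B_-=1-\delta$ for $t\ge2\delta$.

Put $\tilde M=\max\{B_-,\min\{M,B_+\}\}$. If $M\le1+\delta$, then

$$\tilde M\le M\ \text{ for }t\le\delta,\qquad \tilde M\ge M\ \text{ for }t\ge-\delta.\tag{A1}$$

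Generate $F$ and $W$ from the measure $\Delta(T)\,d\tilde M$. Equation (11) then holds with $\tilde M$ in place of $M$. Replace $g$ in Eq. (1) by the number $\tilde g$ for which $\min h_{\bar p}=0$. The fast classes are then exactly those with $p>\bar p$.

Let $\mathcal N$ be the set of functions

$$t\mapsto\frac1{\Delta(T)}\int_0^1dp\int_{(-T/2,t]}\Delta_p\,d\nu_p,$$

where the $\nu_p$ are admissible and measurable in $p$. We seek a solution of

$$M\in\mathcal N,\qquad T=\Pi\,[T+\tilde g-g],\qquad \bar p=\Pi\Big[\bar p-\int t\,dM\Big],\tag{A2}$$

where $\Pi$ projects onto the allowed interval.

The Kakutani–Fan–Glicksberg theorem [16] states that a set-valued map of a compact convex subset of a Banach space into itself has a fixed point if its graph is closed and its values are nonempty and convex. We check these conditions at fixed $\sigma$.

*Values.* The admissible measures of a class form a convex set. It is nonempty, because a circle diffeomorphism with cycles always has one with multiplier at most one.

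*Closed graph.* Uniform convergence of $M$, together with convergence of $T$ and $\bar p$, implies $C^1$ convergence of $\Phi_p$ and uniform convergence of $\Delta_p$. Invariance and normalization pass to the limit.

Suppose that the limit map has a cycle with multiplier larger than one. Nearby maps then have the same rational rotation number, so their invariant measures are carried by cycles. All their cycles in a fixed neighborhood of the given one also have multiplier larger than one. Admissible measures give that neighborhood no weight, and so neither does their limit.

Admissibility is thus a closed condition, which also provides measurable selections in $p$. A weak limit of measures $\nu_p\,dp$ has the same form, with $\nu_p$ in the closed convex hull of the limit points for almost every $p$. So the graph of $\mathcal N$ is closed.

*Compactness.* The elements of $\mathcal N$ are uniformly bounded. We claim that they have a modulus of continuity common to all inputs.

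Otherwise there would be inputs, and intervals shrinking to a point $t_0$, with output mass bounded away from zero. The fields $W$ are uniformly Lipschitz. Along a subsequence, all the maps $\Phi_p$ therefore converge uniformly to homeomorphisms, which decrease strictly with $p$ because $F$ is bounded below.

Each equation $\Phi_p^n(t_0)=t_0+n'T$ holds for at most one $p$. So for almost every $p$, no invariant measure of the limit map has an atom at $t_0$. By dominated convergence the output mass of the intervals tends to zero, a contradiction.

Restricting $M$ to this bound and this modulus gives a compact convex domain. Hence Eq. (A2) has a solution for every small $\sigma$.

### 2. Removal of the modifications

Take any sequence of solutions with $\sigma\to0$. Along a subsequence, $T$ and $\tilde g$ converge, $dM$ and $d\tilde M$ converge weakly, and $W\to W^0$ uniformly. By Eq. (11), $\tilde g=g_0(T)+O(\delta)+o(1)$.

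For fixed $p$, the function $h_p$ tends to a positive multiple of $W^0-\min W^0$, which is not identically zero. As in Step 1, the class is eventually not slow, $J_p\to0$, and $dM-\int\nu_p\,dp\to0$ in total variation. In particular, Eq. (A1) applies for small $\sigma$.

By Lemma 2(a), the limit of $dM$ is a probability measure carried by the minimizers of $W^0$. These lie in $[-2\delta,2\delta]$. Indeed, Eq. (11) places them within $O(\delta)$ of zero, and in that range it gives $\dot W$ the sign of $t$, bounded away from zero, for $|t|\ge2\delta$.

Let $t_1\le t_2$ be the ends of the support of the limit measure. For $|t|\le3\delta$, Eq. (11) gives

$$\dot W=(\tilde M-q)\Delta+O(\delta),\qquad \gamma_p=\gamma(\tilde M)+O(\delta)+o(1).\tag{A3}$$

Since $t_1$ and $t_2$ minimize $W^0$ and $\tilde M$ is monotone, for fixed $s$ and small $\sigma$ we have

$$\tilde M(s)\ge q-O(\delta)\ \text{ if }s>t_1,\qquad \tilde M(s)\le q+O(\delta)\ \text{ if }s<t_2.\tag{A4}$$

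Three facts follow, for small $\sigma$.

*(a) If $t_1<\delta$, then $\bar p\ne1-\delta$.* By Eqs. (A1) and (A4), the spikes with $M\le q/2$ occur before time $\delta$ and have $\tilde M\le q/2$. Apart from a vanishing mass they have $\gamma_p>0$, so they come from fast classes. Hence $1-\bar p\ge q/2-o(1)>\delta$.

*(b) If $t_1>-\delta$, then $\bar p\ne\delta$.* If $\bar p=\delta$, Eq. (16) gives $\int dp\int\gamma_p\,d\nu_p=O(\delta)+o(1)$. But $\tilde M\ge M$ on all but a vanishing part of the mass, and $\gamma$ is decreasing. The same integral is thus at most $\int_0^1\gamma\,dm+O(\delta)+o(1)$. This contradicts Lemma 1 and the choice of $\delta$.

*(c) If $t_1<\delta$, then $t_1=t_2$.* Otherwise, fix an interval $I=[s,s']$ of positive length inside $(t_1,\min\{t_2,\delta\})$. By Eqs. (A3) and (A4), $\tilde M=q+O(\delta)$ and $\gamma_p=O(\delta)+o(1)$ on $I$.

For a fast class, Lemma 2(c) provides a point $s_p\in I$ with $h_p(s_p)\ge J_p|I|/K$. Equation (15) gives

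$$\int_{(-T/2,s_p]}\gamma_p\,d\nu_p\le J_p\ln\frac K{J_p|I|}+KJ_p=o(1).$$

Moving the upper limit from $s_p$ to $s$ costs $O(\delta)+o(1)$. Locked classes contribute at most zero. Integrating over $p$, we find

$$\int_{t\le s}\gamma(\tilde M)\,dM\le O(\delta)+o(1).$$

On the other hand, $\tilde M\le\min\{M,\,q+O(\delta)\}$ for $t\le s$, and $M(s)\ge q-O(\delta)$. The same integral is therefore at least $\int_0^q\gamma\,dm-O(\delta)$, a contradiction.

We can now locate the limit. If $t_1>0$, then $\int t\,dM>0$ for small $\sigma$, and Eq. (A2) forces $\bar p=\delta$, contrary to (b). So $t_1\le0$, and $t_1=t_2$ by (c). If $t_1<0$, Eq. (A2) forces $\bar p=1-\delta$, contrary to (a). Therefore $dM$ tends to a unit mass at $t=0$.

For small $\sigma$, $M$ then lies between the barriers, so $\tilde M=M$. Applying Eq. (11) with arbitrarily small $\delta$ gives $\tilde g-g_0(T)\to0$.

At the right end of $\mathcal I$, Eq. (A2) would require $\tilde g\ge g$, whereas $g_0<g$ there. The left end is excluded in the same way. So $T$ is interior, $\tilde g=g$, and $T\to T_0$.

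With $\tilde M=M$ and $\tilde g=g$, the condition $M\in\mathcal N$ is Eq. (7). Since the sequence was arbitrary, the solutions of Eq. (A2) are periodic states for all sufficiently small $\sigma$, and they form a nearly synchronous family. ∎
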